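\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Wert}{{\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\by}{\mathbf y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\cA}{\mathcal A_\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A direct approach to the summability of inner problems]{A direct approach to the summability of inner problems in local bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Kristiansen (2026): The analytic equation $x^2(1+\mathcal O(x))\by'_x+\by'_\theta+x\bA\by=\mathcal O(x^2)$ has two sectorial solutions, periodic in $\theta$, whose Fourier coefficients are $1$-sums of the same Gevrey-$1$ series. The original proof transfers the nonlinear equation to the Borel plane. We stay in the $x$-plane and use a Gevrey norm whose radius depends on $\operatorname{Arg}x$. The radius is chosen so that composition with the flow $x\mapsto x/(1+tx)$ is a bounded operator, even on sectors of opening greater than $\pi$. A single contraction then delivers the solutions together with all of their Gevrey estimates.
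\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with solutions $\by=\by(x,\theta)\in\mathbb C^n$ of
\begin{align}\label{eq:main}
 x^2\left(1+xF(x,\by,\theta)\right)\by'_x+\by'_\theta+x\bA\by=x^2\mathbf G(x,\by,\theta),
\end{align}
where $\by'_x$ and $\by'_\theta$ are the partial derivatives. The eigenvalues of $\bA\in\mathbb C^{n\times n}$ are assumed to have positive real parts. The scalar $F$ and the vector $\mathbf G$ are analytic on $B_\kappa\times B_\kappa^n\times\mathbb T_\zeta$, where $B_\kappa\subset\mathbb C$ and $B_\kappa^n\subset\mathbb C^n$ are the open balls of radius $\kappa>0$ about $0$ and
\[
 \mathbb T_\zeta:=\{\theta\in\mathbb C/(2\pi\mathbb Z)\,:\,|\operatorname{Im}\theta|<\zeta\},\quad \zeta>0.
\]
The graph of a solution is invariant for the system
\[
 \dot x=x^2(1+xF),\quad \dot{\by}=-x\bA\by+x^2\mathbf G,\quad \dot\theta=1.
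\]
Kristiansen \cite{K} arrived at such systems as normal forms for the inner problems of the reversible zero-Hopf and Hopf-Hopf bifurcations.

We will prove the following:
\begin{theorem}\label{thm:main}
Fix $\chi\in(0,\pi)$ and $\xi\in(0,\zeta)$, and put
\[
 S^\pm=S^\pm(\delta,\chi):=\left\{x\in\mathbb C\,:\,0<|x|<\delta,\ |\operatorname{Arg}(\pm x)|<\tfrac{\pi+\chi}{2}\right\}.
\]
For all sufficiently small $\delta>0$, equation \eqref{eq:main} has analytic solutions
\[
 \by^\pm:S^\pm\times\mathbb T_\xi\to\mathbb C^n,\quad \by^\pm(x,\theta)=\sum_{\alpha\in\mathbb Z}\by^\pm_\alpha(x)\e^{i\alpha\theta},
\]
with the following properties.
\begin{enumerate}
\item There are constants $C,L>0$ and vectors $\by_{\alpha,\beta}\in\mathbb C^n$, the same for both signs, such that
\begin{align}\label{eq:gevrey}
 \Big|\by_\alpha^\pm(x)-\sum_{\beta=1}^{N-1}\by_{\alpha,\beta}x^\beta\Big|\le C\e^{-|\alpha|\xi}L^NN!\,|x|^N\quad\forall\,\alpha\in\mathbb Z,\ N\ge1,\ x\in S^\pm.
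\end{align}
In particular, $\by^\pm_\alpha(x)=\mathcal O(x\e^{-|\alpha|\xi})$ uniformly.
\item For each $\alpha$, the series $\sum_{\beta\ge1}\by_{\alpha,\beta}x^\beta$ is Gevrey-$1$. It is $1$-summable in the directions $0$ and $\pi$ that bisect $S^+$ and $S^-$, and its $1$-sums are $\by_\alpha^+$ and $\by_\alpha^-$, respectively.
\end{enumerate}
\end{theorem}

The main theorem of \cite{K}, Theorem 1.1 there, is the case where $\bA$ is diagonal with positive entries, $F=F_0+xF_1$ with $F_0$ constant, and $\xi$ is small. Our proof has no use for these restrictions.

The terminology is that of \cite{Balser,K}. A series $\sum_{\beta\ge1}W_\beta x^\beta$ is Gevrey-$1$ if its Borel transform $\widehat W(w)=\sum_{\beta\ge1}W_\beta w^{\beta-1}/(\beta-1)!$ converges near $w=0$. It is $1$-summable in the direction $\varphi$ if $\widehat W$ extends analytically, with at most exponential growth, to an infinite sector around that direction. Its $1$-sum is then the analytic continuation of $\int_0^{\infty\e^{i\varphi}}\widehat W(w)\e^{-w/x}dw$. On sectors of opening greater than $\pi$, item (2) follows from item (1) by a classical theorem of Watson, and estimates like \eqref{eq:gevrey} are often taken as the definition of a $1$-sum. We include the short proof of Watson's theorem in Appendix~\ref{app:watson}.

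\subsection{The idea of the proof}
The argument rests on two observations. The first is that division of \eqref{eq:main} by $1+xF$ moves the nonlinear coefficient from $\by'_x$ to $\by'_\theta$. After this, we only need to invert $x\frac{d}{dx}+\bA$ on the mean and the scalar operators $x^2\frac{d}{dx}+i\alpha$ on the other Fourier modes. The inverses are explicit integrals of compositions with the maps
\begin{align}\label{eq:phi}
 x\mapsto\tau x\quad\text{and}\quad \phi_t(x):=\frac{x}{1+tx},
\end{align}
respectively. The second integral gains a factor $|\alpha|^{-1}$, which pays for the derivative $\by'_\theta$.

One would now like to iterate directly in a space of functions with $|W^{(m)}|\le C\rho^{-m}m!^2$, because \eqref{eq:gevrey} is then just Taylor's formula. The obstacle is that $|\phi_t'|$ exceeds $1$ on parts of $S^\pm$, so that the straightforward estimate reduces the radius $\rho$ at every step. The second observation is that this loss disappears if we take
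\[
 \rho=\epsilon\inf_{t}|1+tx|^2,
\]
where $t$ runs through a cone containing the paths of integration. This is Lemma~\ref{lem:key} below.

\subsection{Discussion}
The proof in \cite[Sections 4 and 5]{K} builds on the convolution algebra of Bonckaert and De Maesschalck \cite{BDM}. It needs weighted convolution estimates, including a special one for the term $x^4F_1\by'_x$, and a Borel transform of the nonlinearities. It then solves a singular equation in the Borel plane for the mean, and uses a Neumann series for each of the other modes. None of these steps occurs here. We do keep the general scheme of \cite{K}: a weighted Fourier norm, an auxiliary linear equation and a contraction. Other inner equations are analysed in the Borel plane in \cite{Gulkanov,OSS}. For the related summability of invariant curves of planar maps tangent to the identity, see \cite{LH}.

The usual arguments that avoid convolution equations have two stages. One first constructs bounded solutions and afterwards proves the Gevrey estimates. The second stage can go through exponentially small differences on overlapping sectors, following Ramis and Sibuya \cite{RS}, or through Cauchy estimates on nested domains, as in Nikolaev's work \cite{Nikolaev} on singularly perturbed systems. Our choice of norm makes the second stage unnecessary.

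Several ingredients are borrowed. Integrating Fourier mode by Fourier mode along rays in the variable $1/x$ is standard for inner equations, see e.g. \cite{Baldoma,BCS}. Gevrey algebra norms with a constant radius are used by Marco and Sauzin \cite{MS}, and the dependence of the Gevrey type on the direction was studied by Fruchard and Zhang \cite{FZ}. We are not aware of an earlier use of the particular norm \eqref{eq:norm} or of Lemma~\ref{lem:key}.

\begin{remark}
We do not treat the separate result \cite[Theorem 1.2]{K} on the difference $\Delta\by=\by^+-\by^-$. For $F=0$, that statement implies that $\e^{1/p}p^{\bA}\Delta\by(ip,\theta)$ is bounded as $p\to0^+$, and this needs a further hypothesis when $\bA$ has distinct eigenvalues. Indeed, take $\bA=\operatorname{diag}(2,1)$ and $\mathbf G=(\e^{-i\theta},y^1)$. Then $\by^\pm_{-1}=(u^\pm,v^\pm)$ solve
\[
 x^2u'+(2x-i)u=x^2,\quad x^2v'+(x-i)v=x^2u.
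\]
Hence $\Delta u=c\,x^{-2}\e^{-i/x}$ on each component of $S^+\cap S^-$. On the lower one, boundedness forces $c=0$. On the upper one $c\ne0$, since otherwise $u^\pm$ would extend analytically to $x=0$, whereas the formal solution ($u_2=i$, $u_{\beta+1}=-i(\beta+2)u_\beta$ for $\beta\ge2$) diverges. There we find that $x\e^{i/x}\Delta v=c\log x+\mathrm{const}$, which is unbounded. Theorem 1.1 of \cite{K} is not affected by this example.
\end{remark}

\subsection{Outline}
In Section~\ref{sec:algebra}, we define the Gevrey algebra and estimate the compositions with \eqref{eq:phi}. In Section~\ref{sec:equations}, we then solve an auxiliary linear equation and prove Theorem~\ref{thm:main}. Appendix~\ref{app:watson} contains Watson's theorem. Apart from basic complex analysis and Banach's fixed-point theorem, no outside results are used.

\section{A Banach algebra of Gevrey functions}\label{sec:algebra}
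We fix $\chi$, $\xi$ and one of the signs $\pm$, and put
\[
 \mu:=\frac{\pi-\chi}{4},\quad \sigma:=\sin\mu,\quad K:=\{\pm s\e^{i\varphi}\,:\,s\ge0,\ |\varphi|\le\mu\}.
\]
The set $K$ is a convex cone, so $K+K\subset K$. For $x\ne0$ and $\epsilon>0$, we define
\[
 d(x):=\inf_{t\in K}|1+tx|\in[0,1],\quad D_\epsilon:=\{x\ne0\,:\,|x|<\epsilon d(x)\}.
\]
The function $d(x)=|x|\operatorname{dist}(-1/x,K)$ is continuous and depends only on $\operatorname{Arg}x$. In particular, $D_\epsilon$ is open. If $x\in S^\pm$ and $t\in K\setminus\{0\}$, then $|\operatorname{Arg}(tx)|\le\frac{\pi+\chi}{2}+\mu=\pi-\mu$, and the distance from $tx$ to $-1$ is therefore at least $\sigma$. Consequently,
\begin{align}\label{eq:SD}
 d\ge\sigma\ \text{ on }S^\pm,\quad\text{and}\quad S^\pm\subset D_\epsilon\ \text{ if }\delta\le\epsilon\sigma.
\end{align}
We assume that $\delta\le\epsilon\sigma$ from now on.

\subsection{The Banach algebra $\cA$}
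Let $\cA$ be the space of analytic functions $W:D_\epsilon\to\mathbb C$ for which
\begin{align}\label{eq:norm}
 \Vert W\Vert:=\sup_{x\in D_\epsilon}\sum_{m=0}^\infty\frac{|W^{(m)}(x)|}{m!^2}\rho(x)^m<\infty,\quad\text{where}\quad\rho(x):=\epsilon d(x)^2.
\end{align}

\begin{lemma}\label{lem:algebra}
$\cA$ is a Banach algebra with $\Vert1\Vert=1$ and $\Vert x\Vert\le2\epsilon$. For $W\in\cA$, the limits $W_\beta:=\lim_{S^\pm\ni x\to0}W^{(\beta)}(x)/\beta!$ exist, and with $L:=(\epsilon\sigma^2)^{-1}$ we have
\begin{align}\label{eq:taylor}
 \Big|W(x)-\sum_{\beta=0}^{N-1}W_\beta x^\beta\Big|\le\Vert W\Vert L^NN!\,|x|^N\quad\forall\,N\ge1,\ x\in S^\pm.
\end{align}
\end{lemma}
\begin{proof}
Leibniz' rule and $(j+l)!\ge j!\,l!$ give
\[
 \frac{|(WZ)^{(m)}|}{m!^2}\le\sum_{j+l=m}\frac{|W^{(j)}|}{j!^2}\,\frac{|Z^{(l)}|}{l!^2},
\]
so that $\Vert WZ\Vert\le\Vert W\Vert\Vert Z\Vert$. A Cauchy sequence converges uniformly on $D_\epsilon$, hence pointwise with all derivatives, and then in norm by Fatou's lemma. The bound on $\Vert x\Vert$ holds because $d\le1$. Next, \eqref{eq:SD} shows that
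\begin{align}\label{eq:deriv}
 |W^{(m)}(x)|\le\Vert W\Vert L^mm!^2\quad\forall\,m\ge0,\ x\in S^\pm.
\end{align}
Any $x_1,x_2\in S^\pm$ are joined within $S^\pm$ by a path of length $\mathcal O(|x_1|+|x_2|)$. As $W^{(\beta+1)}$ is bounded, $W^{(\beta)}$ therefore has a limit at $0$. Taylor's formula on the segment from $0$ to $x$, together with \eqref{eq:deriv} for $m=N$, gives \eqref{eq:taylor}.
\end{proof}

The following estimate is the reason for our choice of $\rho$.
\begin{lemma}\label{lem:key}
Let $\tau\in(0,1]$ and $t\in K$. Then the maps \eqref{eq:phi} take $D_\epsilon$ into itself, and
\[
 \Vert W(\tau\,\cdot)\Vert\le\Vert W\Vert,\quad \Vert W\circ\phi_t\Vert\le\e^{\epsilon|t|}\Vert W\Vert\quad\forall\,W\in\cA.
\]
\end{lemma}
\begin{proof}
The claims about $\tau$ are immediate from $d(\tau x)=d(x)$. Now fix $x\in D_\epsilon$ and put $q:=1+tx$, so that $|q|\ge d(x)>0$, and $x_1:=\phi_t(x)=x/q$. For every $t'\in K$ we have $1+t'x_1=(1+(t+t')x)/q$ with $t+t'\in K$. Hence $d(x_1)\ge d(x)/|q|$, and we obtain
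\begin{align}\label{eq:three}
 |x_1|<\epsilon d(x_1),\quad \frac{\rho(x)}{|q|^2}\le\rho(x_1),\quad \frac{\rho(x)}{|q|}\le\epsilon d(x)\le\epsilon.
\end{align}
The first inequality says that $x_1\in D_\epsilon$. For small $z$, we have
\[
 \phi_t(x+z)=x_1+\frac{z}{q^2}\Big(1+\frac{tz}{q}\Big)^{-1},
\]
and therefore
\[
 (W\circ\phi_t)(x+z)=\sum_{j,l\ge0}\frac{W^{(j)}(x_1)}{j!}\binom{-j}{l}\frac{t^l}{q^{2j+l}}\,z^{j+l}.
\]
The sum in \eqref{eq:norm} is obtained from a Taylor series by taking absolute values of the coefficients and replacing $z^m$ by $\rho(x)^m/m!$. Since $\big|\binom{-j}{l}\big|\le\frac{(j+l)!}{j!\,l!}$, the sum for $W\circ\phi_t$ at $x$ is at most
\[
 \sum_{j\ge0}\frac{|W^{(j)}(x_1)|}{j!^2}\Big(\frac{\rho(x)}{|q|^2}\Big)^j\ \sum_{l\ge0}\frac1{l!}\Big(\frac{\rho(x)|t|}{|q|}\Big)^l.
\]
By \eqref{eq:three}, this is bounded by $\Vert W\Vert\e^{\epsilon|t|}$.
\end{proof}

\subsection{The Banach algebra $\cA\{\e^{i\theta}\}$}
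Let $\cA\{\e^{i\theta}\}$ consist of the Fourier series $W=\sum_{\alpha\in\mathbb Z}W_\alpha(x)\e^{i\alpha\theta}$ with $W_\alpha\in\cA$ and
\[
 \Wert W\Wert:=\sum_{\alpha\in\mathbb Z}\Vert W_\alpha\Vert\e^{|\alpha|\xi}<\infty.
\]
This is again a Banach algebra, since the weight is submultiplicative. Its elements are analytic functions on $D_\epsilon\times\mathbb T_\xi$ with $|W|\le\Wert W\Wert$. A superscript $n$ indicates the corresponding space of vectors. For vectors, each of $|\cdot|$, $\Vert\cdot\Vert$ and $\Wert\cdot\Wert$ is the sum of the norms of the components, and constant matrices carry the induced norm.

\begin{lemma}\label{lem:subst}
Let $r>0$ and $\xi'>\xi$, and suppose that $Q(x,\by,\theta)$ is analytic near the compact set where $|x|,|y^1|,\ldots,|y^n|\le2r$ and $|\operatorname{Im}\theta|\le\xi'$. Then for $\epsilon\le r/2$, the substitution $\by\mapsto Q(x,\by,\theta)$ maps the ball $\Wert\by\Wert\le r$ of $\cA^n\{\e^{i\theta}\}$ into $\cA\{\e^{i\theta}\}$. It is bounded and Lipschitz, with constants that do not depend on $\epsilon$.
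\end{lemma}
\begin{proof}
Expand $Q=\sum Q_{k,\gamma,\alpha}x^k\by^\gamma\e^{i\alpha\theta}$ over $k\in\mathbb N_0$, $\gamma\in\mathbb N_0^n$ and $\alpha\in\mathbb Z$. Cauchy's estimates give $|Q_{k,\gamma,\alpha}|\le M(2r)^{-k-|\gamma|}\e^{-|\alpha|\xi'}$ for some $M>0$. Since $\Wert x\Wert\le r$, the general term has norm at most $M2^{-k-|\gamma|}\e^{-|\alpha|(\xi'-\xi)}$ on the ball, and its Lipschitz constant is at most $|\gamma|/r$ times this number. Both bounds are summable.
\end{proof}

\section{Equations in the $x$-plane}\label{sec:equations}
We define
\[
 f:=\frac{F}{1+xF},\quad \mathbf g:=\frac{\mathbf G+F\bA\by}{1+xF},
\]
and fix $\xi'\in(\xi,\zeta)$. We also fix $r>0$ so small that the compact set in Lemma~\ref{lem:subst} lies in the domain of $F$ and $\mathbf G$, with $1+xF\ne0$ there. The lemma then applies to $f$ and to the components of $\mathbf g$. Division by $1+xF$ turns \eqref{eq:main} into
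\[
 x^2\by'_x+\by'_\theta+x\bA\by=xf\by'_\theta+x^2\mathbf g.
\]
In the term $x\bA\by$, we keep only the mean $\by_0=\by_0(x)$ of $\by$ on the left. Thus \eqref{eq:main} is equivalent to
\begin{align}\label{eq:prepared}
 x^2\by'_x+\by'_\theta+x\bA\by_0=x\,\mathbf N[\by],\quad \mathbf N[\by]:=f\by'_\theta-\bA(\by-\by_0)+x\mathbf g.
\end{align}

\subsection{The auxiliary equation}
We first replace $\mathbf N[\by]$ by a given $\bH\in\cA^n\{\e^{i\theta}\}$:
\begin{align}\label{eq:aux}
 x^2\by'_x+\by'_\theta+x\bA\by_0=x\bH.
\end{align}
We take $\epsilon\le\sigma/2$ and solve for each Fourier coefficient. In both integrals below, Lemma~\ref{lem:key} bounds the norm of the integrand by an integrable function. The integrals therefore converge uniformly on $D_\epsilon$ and may be differentiated under the integral sign, and their norms are at most the integrals of these bounds.

\subsubsection{The mode $\alpha=0$}
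Here the equation is $x\by_0'+\bA\by_0=\bH_0$, and we put
\[
 \by_0(x):=\int_0^1\tau^{\bA-\Id}\,\bH_0(\tau x)\,d\tau.
\]
The assumption on the eigenvalues gives $|\tau^{\bA}|=\mathcal O(\tau^c)$ on $(0,1]$ for some $c>0$. Hence
\[
 x\by_0'+\bA\by_0=\int_0^1\frac{\partial}{\partial\tau}\left(\tau^{\bA}\bH_0(\tau x)\right)d\tau=\bH_0,
\]
and
\begin{align}\label{eq:est0}
 \Vert\by_0\Vert\le C_0\Vert\bH_0\Vert,\quad C_0:=\int_0^1|\tau^{\bA-\Id}|\,d\tau<\infty.
\end{align}

\subsubsection{The modes $\alpha\ne0$}
Here the equation is $x^2\by_\alpha'+i\alpha\by_\alpha=x\bH_\alpha$. Let $\ell_\alpha$ be the boundary ray of $K$ on which $\alpha\operatorname{Im}t\le0$, oriented away from $0$. Then $|\e^{-i\alpha t}|=\e^{-\sigma|\alpha||t|}$ on $\ell_\alpha$, and we put
\[
 \by_\alpha:=\int_{\ell_\alpha}\e^{-i\alpha t}\,(x\bH_\alpha)\circ\phi_t\,dt.
\]
From $x^2\partial_x\phi_t=-\partial_t\phi_t$ and $\phi_0(x)=x$, we get
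\[
 x^2\by_\alpha'+i\alpha\by_\alpha=-\int_{\ell_\alpha}\frac{\partial}{\partial t}\left(\e^{-i\alpha t}(x\bH_\alpha)\circ\phi_t\right)dt=x\bH_\alpha.
\]
Moreover, since $\Vert x\Vert\le2\epsilon$,
\begin{align}\label{eq:estalpha}
 \Vert\by_\alpha\Vert\le2\epsilon\Vert\bH_\alpha\Vert\int_0^\infty\e^{-(\sigma|\alpha|-\epsilon)s}ds\le\frac{4\epsilon}{\sigma|\alpha|}\Vert\bH_\alpha\Vert.
\end{align}

Summing \eqref{eq:est0} and \eqref{eq:estalpha} with the weights $\e^{|\alpha|\xi}$, we have proved the following.
\begin{proposition}\label{prop:aux}
Let $C_1:=\max\{C_0,4/\sigma\}$. For $0<\epsilon\le\sigma/2$, there is a linear operator $\mathbf T$ on $\cA^n\{\e^{i\theta}\}$ such that $\by=\mathbf T[\bH]$ solves \eqref{eq:aux} and satisfies
\[
 \Wert\by\Wert\le C_1\Wert\bH\Wert,\quad \Wert\by-\by_0\Wert\le\Wert\by'_\theta\Wert\le C_1\epsilon\,\Wert\bH\Wert.
\]
\end{proposition}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
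Consider the map $\bH\mapsto\mathbf N[\mathbf T[\bH]]$ on the closed ball $\Wert\bH\Wert\le r/C_1$, where $\by=\mathbf T[\bH]$ satisfies $\Wert\by\Wert\le r$. Each of the three terms of $\mathbf N[\by]$ is a product of two factors, which we view as functions of $\bH$. The factors $f$, $\bA$ and $\mathbf g$ have bounds and Lipschitz constants that are independent of $\epsilon$, by Lemma~\ref{lem:subst}. The factors $\by'_\theta$, $\by-\by_0$ and $x$ have bounds and Lipschitz constants $\mathcal O(\epsilon)$, by Proposition~\ref{prop:aux} and $\Vert x\Vert\le2\epsilon$. For $\epsilon>0$ small enough, the map is therefore a contraction of the ball into itself. We fix one such $\epsilon$ for both signs. If $\bH$ is the fixed point, then $\by^\pm:=\mathbf T[\bH]$ solves \eqref{eq:prepared}, and hence \eqref{eq:main}, on $D_\epsilon\times\mathbb T_\xi\supset S^\pm\times\mathbb T_\xi$.

Since $\Vert\by_\alpha^\pm\Vert\le r\e^{-|\alpha|\xi}$, Lemma~\ref{lem:algebra} provides vectors $\by^\pm_{\alpha,\beta}$ such that
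\[
 \Big|\by_\alpha^\pm(x)-\sum_{\beta=0}^{N-1}\by^\pm_{\alpha,\beta}x^\beta\Big|\le r\e^{-|\alpha|\xi}L^NN!\,|x|^N\quad\forall\,N\ge1,\ x\in S^\pm.
\]
To obtain \eqref{eq:gevrey}, it remains to show that the functions $\mathbf a_\beta(\theta):=\sum_{\alpha}\by_{\alpha,\beta}^\pm\e^{i\alpha\theta}$ do not depend on the sign, and that $\mathbf a_0=0$.

By \eqref{eq:deriv} and dominated convergence, $\partial_x^\beta\by^\pm\to\beta!\,\mathbf a_\beta$ uniformly on $\mathbb T_\xi$ as $x\to0$ in $S^\pm$. The $\theta$-derivatives then converge as well. We may therefore differentiate \eqref{eq:main} repeatedly in $x$ and let $x\to0$, that is, compare powers of $x$. This gives $\mathbf a_0'=0$ and
\begin{align}\label{eq:recursion}
 \mathbf a_{\beta+1}'+(\beta\,\Id+\bA)\mathbf a_\beta=\mathbf P_\beta,\quad\beta\ge0,
\end{align}
where $\mathbf P_\beta$ is the coefficient of $x^{\beta+1}$ in $x^2(\mathbf G-xF\by'_x)$. Notice that $\mathbf P_0=0$ and that $\mathbf P_\beta$ is determined by $\mathbf a_0,\ldots,\mathbf a_{\beta-1}$. Averaging \eqref{eq:recursion} over $\theta$ removes the first term, and $\beta\,\Id+\bA$ is invertible. For $\beta=0$, it follows that the constant $\mathbf a_0$ vanishes. If $\mathbf a_0,\ldots,\mathbf a_{\beta-1}$ are known, then the average of \eqref{eq:recursion} determines the mean of $\mathbf a_\beta$, while \eqref{eq:recursion} with index $\beta-1$ determines $\mathbf a_\beta'$. By induction, the $\mathbf a_\beta$ are the same for both signs. This proves item (1), with $C=r$.

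Item (2) follows by applying Lemma~\ref{lem:watson} to the components of $x\mapsto\by_\alpha^\pm(\pm x)$, $x\in S^+$. \qed

\appendix
\section{Watson's theorem}\label{app:watson}
The following result and its proof are classical, see \cite{Balser,Hardy}. They do not involve \eqref{eq:main}.

\begin{lemma}\label{lem:watson}
Suppose that $W$ is analytic on $S^+(\delta,\chi)$ and that
\[
 \Big|W(x)-\sum_{\beta=1}^{N-1}W_\beta x^\beta\Big|\le CL^NN!\,|x|^N\quad\forall\,N\ge1,\ x\in S^+.
\]
Then $\widehat W(w)=\sum_{\beta\ge1}W_\beta w^{\beta-1}/(\beta-1)!$ converges for $|w|<1/L$. For every $\nu\in(0,\chi/2)$, it extends analytically to $|\operatorname{Arg}w|<\nu$ with at most exponential growth. Finally, $W(x)=\int_0^\infty\widehat W(w)\e^{-w/x}dw$ for all small $x>0$.
\end{lemma}
\begin{proof}
Dividing the hypothesis by $|x|^N$ and letting $x\to0$ gives $|W_N|\le CL^NN!$, which proves the convergence. Choose $\omega\in(\frac\pi2+\nu,\frac{\pi+\chi}2)$. For $R>1/\delta$, let $\Gamma_R$ be the boundary of the region $\{|s|>R,\ |\operatorname{Arg}s|<\omega\}$, traversed from $\infty\e^{-i\omega}$ to $\infty\e^{i\omega}$, and put
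\[
 U(w):=\frac1{2\pi i}\int_{\Gamma_R}W(1/s)\,\e^{ws}ds,\quad|\operatorname{Arg}w|<\nu.
\]
On the two rays of $\Gamma_R$, we have $\operatorname{Re}(ws)\le-c|w||s|$ for some $c>0$. Hence $U$ is analytic, independent of $R$, and $\mathcal O(\e^{R|w|})$ as $w\to\infty$.

Fix $w\in(0,1/L)$ and take $R=N/w$ with $N$ large. Closing the contour to the left shows that $\frac1{2\pi i}\int_{\Gamma_R}s^{-\beta}\e^{ws}ds=w^{\beta-1}/(\beta-1)!$. Also, $\int_{\Gamma_R}|\e^{ws}||ds|=\mathcal O(N\e^N)$. The hypothesis and Stirling's formula therefore give
\[
 \Big|U(w)-\sum_{\beta=1}^{N-1}\frac{W_\beta w^{\beta-1}}{(\beta-1)!}\Big|\le CL^NN!\Big(\frac wN\Big)^N\mathcal O(N\e^N)=\mathcal O\big(N^{3/2}(Lw)^N\big)\to0
\]
as $N\to\infty$. So $U$ is the desired extension of $\widehat W$.

Finally, fix $R>1/\delta$ and let $0<x<1/R$. Since $W(1/s)=\mathcal O(1/s)$, we may use Fubini's theorem and then close the contour to the right:
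\[
 \int_0^\infty U(w)\e^{-w/x}dw=\frac1{2\pi i}\int_{\Gamma_R}\frac{W(1/s)}{1/x-s}\,ds=W(x).\qedhere
\]
\end{proof}

\end{document}
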